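\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\V}{\mathbb V}
\newcommand{\Vg}{\mathbb V^{\mathrm{gen}}}
\newcommand{\Vd}{\mathbb V^{\mathrm{degen}}}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\dd}{\mathrm d}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title[Characteristic cycles of hypergeometric $\mathcal D$-modules]
{Characteristic cycles and singular loci of hypergeometric
$\mathcal D$-modules and sheaves for reductive groups}
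\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Li proved that the hypergeometric $\mathcal D$-module of a family of
representations of a reductive group is an integrable connection over the set
of nondegenerate Laurent polynomials, and they bounded its rank. We compute its
whole characteristic cycle. Every multiplicity, the rank included, is the
integral of the square of an explicit polynomial against a positive weight. It
follows that the singular locus is exactly the set of degenerate Laurent
polynomials, and that this set is a hypersurface. In characteristic $p$ we
determine when nondegenerate Laurent polynomials exist. Whenever they do, we
obtain the same description of the singular support and the singular locus of
the $\ell$-adic hypergeometric sheaf. The multiplicities are also the same under
an explicit condition on $p$, but not always.
\end{abstract}

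\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let
$G$ be a connected reductive group over $k$ of dimension $d>0$ with Lie algebra
$\g$. Fix a maximal torus $T$. Write $\Lambda$ for its character lattice, $W$ for
the Weyl group, $R\supset R^+$ for the roots and a system of positive roots, and
$H_\alpha$, $X_\alpha$ for the coroot and a root vector of $\alpha\in R$. The
objects studied below describe how an exponential sum or integral over $G$
varies with its phase. We find where they are singular, and with what
multiplicities.

\subsection{Hypergeometric $\mathcal D$-modules and sheaves}
Let $\rho_j:G\to\mathrm{GL}(V_j)$ $(j=1,\ldots,N)$ be irreducible
representations. Put $V=\bigoplus V_j$, $\V=\prod\mathrm{End}(V_j)$ and
$m=\dim\V$. We identify $\V$ with its dual by
$\langle A,x\rangle=\mathrm{Tr}(Ax)$. As in \cite{FL}, we assume that
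$\iota=(\rho_j):G\to\V$ is quasi-finite. We omit $\iota$ in products. The
\emph{Laurent polynomial} with coefficient $A\in\V$ is
$f_A(g)=\langle A,\iota(g)\rangle$.

For $p=0$, the hypergeometric $\mathcal D$-modules of Fu and Li \cite{FL} are
the Fourier transforms
$$\mathcal Hyp_+=\mathfrak F(\iota_+\mathcal O_G),\quad
\mathcal Hyp_!=\mathfrak F(\iota_!\mathcal O_G).$$
They are holonomic. (We use left modules. Changing sides does not affect
characteristic cycles.) For $p>0$, fix a prime $\ell\neq p$ and a nontrivial
character $\psi$ of $\mathbb F_p$. The hypergeometric sheaves are the perverse
sheaves
$$\Hyp_*=\mathfrak F_\psi(R\iota_*\Ql[d]),\quad
\Hyp_!=\mathfrak F_\psi(\iota_!\Ql[d]).$$
The stalk of $\Hyp_!$ at $A$ is $R\Gamma_c(G,f_A^*\mathcal L_\psi)[d+m]$. In
each case the two objects are dual to each other up to $A\mapsto -A$, so we may
work with either.

\subsection{Nondegenerate Laurent polynomials}
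Let $\A\subset\Lambda$ be the set of weights of $V$. The Newton polytope at
infinity $\Delta_\infty=\conv(\A\cup\{0\})$ has nonempty interior in
$\Lambda_{\mathbb R}$. Let $\Phi$ be the set of its faces not containing $0$,
\emph{including the empty face}. For $\tau\in\Phi$, let $e_\tau\in\V$ be the
$T$-equivariant projector onto $\bigoplus_{\lambda\in\tau}V(\lambda)$, and let
$O_\tau=Ge_\tau G$. A point $A$ is \emph{degenerate} if for some nonempty
$\tau\in\Phi$ the function $(g,h)\mapsto\langle A,ge_\tau h^{-1}\rangle$ has a
critical point. Let $\Vd$ be the set of degenerate points and $\Vg$ its
complement.

The main theorem of \cite{FL} says that $\mathcal Hyp_+$ and $\mathcal Hyp_!$
are integrable connections on $\Vg$ of rank at most
\begin{equation}\label{FLbound}
d!\int_{\Delta_\infty\cap\mathfrak C}\prod_{\alpha\in R^+}
\frac{\lambda(H_\alpha)^2}{\rho(H_\alpha)^2}\,\dd\lambda ,
\end{equation}
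where $\mathfrak C$ is the dominant chamber and $\rho$ is the half sum of the
positive roots. Fu and Li deduce the $\ell$-adic analogue outside an unspecified
finite set of primes. Li and Liu \cite{LL} and Fu, Li and Liu \cite{FLL} study
$p$-adic analogues. In \cite{FLL}, smoothness on $\Vg$ and the bound
(\ref{FLbound}) are proved for every $p$, for representations which lift to
characteristic $0$. These theorems do not say what happens at a degenerate point.

\subsection{The multiplicities}
Write points of $T^*\V=\V\times\V$ as $(A,x)$, with base point $A$. For
$\tau\in\Phi$, let $\Sigma_\tau$ be the closure of
$$\{(A,x):\ x\in O_\tau,\ \langle A,T_xO_\tau\rangle=0\}.$$
It depends only on the $W$-orbit of $\tau$, and $\Sigma_\emptyset$ is the zero
section. Let $\mathbb R\tau$ be the linear span of $\tau$, and put
$$\Lambda_\tau=\Lambda/(\Lambda\cap\mathbb R\tau),\quad
i_\tau=[\Lambda\cap\mathbb R\tau:\mathbb Z(\A\cap\tau)],\quad
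R_\tau=\{\alpha\in R:H_\alpha|_\tau=0\}.$$
Let $\pi_\tau:\Lambda_{\mathbb R}\to\Lambda_{\tau,\mathbb R}$ be the projection.
It makes $R_\tau$ a root system in $\Lambda_{\tau,\mathbb R}$, with positive
roots $R_\tau^+=R_\tau\cap R^+$, half sum $\rho_\tau$ and dominant chamber
$\mathfrak C_\tau$. Define a polynomial on $\Lambda_{\tau,\mathbb R}$ by
$$\theta_\tau(\lambda)=\Big(\prod_{\alpha\in R_\tau^+}(1-\partial_\alpha)\Big)
\prod_{\alpha\in R^+_\tau}\frac{\lambda(H_\alpha)}{\rho_\tau(H_\alpha)},$$
where $\partial_\alpha$ is the derivative along $\pi_\tau(\alpha)$. For
$\sigma\in\Phi$ containing $\tau$, let $C_{\tau,\sigma}$ be the cone generated
by $\pi_\tau(\sigma)$. For $\lambda\in C_{\tau,\sigma}$ put
$$\nu_{\tau,\sigma}(\lambda)=\max\Big\{\sum c_\mu:\
\lambda=\sum_{\mu\in(\A\cap\sigma)-\tau}c_\mu\pi_\tau(\mu),\ c_\mu\geq0\Big\}.$$
With $\dd\lambda$ normalized by the lattice $\Lambda_\tau$, set
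\begin{equation}\label{rtau}
r_\tau=i_\tau\sum_{\sigma}\int_{C_{\tau,\sigma}\cap\mathfrak C_\tau}
\theta_\tau(\lambda)^2\,e^{-\nu_{\tau,\sigma}(\lambda)}\,\dd\lambda ,
\end{equation}
where $\sigma$ runs over the facets of $\Delta_\infty$ which contain $\tau$ but
not $0$. If $\tau$ is a facet, this means $r_\tau=i_\tau$.

We always have $r_\tau>0$. Indeed, such facets $\sigma$ exist, their cones have
nonempty interior, and the Weyl group of $R_\tau$ permutes them. So one of the
cones meets the interior of $\mathfrak C_\tau$.

\begin{theorem}\label{thmD} Suppose $p=0$.
\begin{enumerate}[(i)]
\item The characteristic cycles are
$$\CC(\mathcal Hyp_+)=\CC(\mathcal Hyp_!)=\sum_{\tau\in\Phi/W}r_\tau[\Sigma_\tau].$$
\item $\Vg$ is the largest open set on which $\mathcal Hyp_+$, or
$\mathcal Hyp_!$, is an integrable connection. The rank is
$$r_\emptyset=\int_{\mathfrak C}\theta_\emptyset(\lambda)^2e^{-\nu(\lambda)}\dd\lambda,
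\qquad\nu(\lambda)=\inf\{c>0:\lambda\in c\Delta_\infty\}\in[0,\infty].$$
\item Every irreducible component of $\Vd$ has codimension one.
\end{enumerate}
\end{theorem}

The bound (\ref{FLbound}) is what the integral in (ii) becomes when
$\theta_\emptyset$ is replaced by its part of highest degree. For example, for
$G=\mathrm{SL}_2$ and $V=\mathrm{Sym}^n k^2$ the bound is $2n^3$, while
$\theta_\emptyset=\lambda-2$ and the characteristic cycle is
$(2n^3-4n^2+4n)[\Sigma_\emptyset]+n[\Sigma_{\{n\}}]$.

In characteristic $p$ the set $\Vg$ can be empty. We decide when this happens,
and treat all the other cases. We use the characteristic cycle of Saito
\cite{S1}. For an $\ell$-adic complex it is defined by reduction modulo $\ell$
\cite{UYZ}.

\begin{theorem}\label{thmL} Suppose $p>0$.
\begin{enumerate}[(i)]
\item $\Vg$ is nonempty if and only if the following two conditions hold.
\begin{enumerate}[(a)]
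\item $p\nmid i_\tau$ for all $\tau\in\Phi$.
\item $X_{-\alpha}V(\lambda)\neq0$ for every nonzero vertex $\lambda$ of
$\Delta_\infty$ and every root $\alpha$ with $\lambda(H_\alpha)>0$.
\end{enumerate}
\item If $\Vg$ is nonempty, there are integers $n_\tau\geq1$ such that
$$\CC(\Hyp_*)=\CC(\Hyp_!)=\sum_{\tau\in\Phi/W}n_\tau[\Sigma_\tau].$$
Moreover $\Vg$ is the largest open set on which $\Hyp_*$, or $\Hyp_!$, is lisse,
and every irreducible component of $\Vd$ has codimension one.
\item Suppose $p$ divides none of the nonzero integers $\lambda(H_\alpha)$
$(\lambda\in\A,\ \alpha\in R)$, and $\Lambda/\mathbb ZS$ has no $p$-torsion for
any $S\subset\A$. Then $\Vg$ is nonempty and $n_\tau=r_\tau$ for all $\tau$.
\end{enumerate}
\end{theorem}

We do not compute $n_\tau$ for the primes excluded in (iii). The equality
$n_\tau=r_\tau$ can fail for them (Remark \ref{wild}). As an application,
nondegeneracy can be read off from the cohomology of a single exponential sum.

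\begin{corollary}\label{corL} Suppose $p>0$, $\Vg\neq\emptyset$, and $0$ is an
interior point of $\Delta_\infty$. (The last condition holds if $G$ is
semisimple.) Then
$$\dim H^d_c(G,f_A^*\mathcal L_\psi)\leq n_\emptyset$$
for all $A\in\V$, and equality holds if and only if $A$ is nondegenerate.
\end{corollary}

For a torus, Theorem \ref{thmD} is known. The characteristic cycle of a
hypergeometric system with generic parameter is due to Gelfand, Kapranov and
Zelevinsky \cite{GKZ} in the homogeneous case and to Schulze and Walther
\cite{SW} in general, and the rank is due to \cite{GKZ} and Adolphson \cite{Ad}.
Hypergeometric systems on reductive groups were introduced by Kapranov
\cite{Ka}. The operator $\prod(1-\partial_\alpha)$ comes from Kiritchenko's
formula for the Chern classes of $G$ \cite{Ki}, on which we rely. In particular
$(-1)^{d-1}r_\emptyset$ is her expression for the Euler characteristic of a
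general hyperplane section of $G$. For an arbitrary regular holonomic module,
Ito and Takeuchi \cite{IT} compute part of the characteristic cycle of its
Fourier transform.

Our method is to replace the direct image of the constant sheaf on $G$ by its
nearby cycles at infinity. In section 1 we describe these on a slice to each
$O_\tau$. In section 2 we express $r_\tau$ by Chern numbers of a
compactification of the slice. Section 3 contains the proof of Theorem
\ref{thmD}. In section 4 we prove Theorem \ref{thmL} (ii), (iii) and Corollary
\ref{corL}. Theorem \ref{thmL} (i) is proved in the Appendix, using only
sections 1 and 2.

\section{Orbits at infinity and their slices}

Put $H=G\times G$. It acts by $x\mapsto gxh^{-1}$ on the variable $x$, and dually
on the variable $A$. We call the orbit of $x$ \emph{separable} if its tangent
space at $x$ is $\g x+x\g$. This is automatic for $p=0$.

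\subsection{}\label{levi}
In this paragraph and in Lemma \ref{sep}, $V$ may be any representation and
$\tau$ any nonempty face of $\conv(\A)$. Put $e=e_\tau$. Choose a cocharacter
$\gamma$ whose maximum $h$ on $\conv(\A)$ is attained exactly on $\tau$. If
$\tau\in\Phi$ we take $h>0$. Then $\gamma(z)e=z^he$ shows that $O_\tau$ is a
cone. By averaging, we may assume that $\gamma$ and $\tau$ have the same
stabilizer in $W$. Let $L$ be the centralizer of $\gamma$, and let $U$, $U^-$ be
the unipotent groups whose roots are positive, respectively negative, on
$\gamma$. Then $L$ commutes with $e$, and $Ue=\{e\}=eU^-$. So
$$\g e+e\g=\mathfrak u^-e\oplus\mathfrak le\oplus e\mathfrak u .$$
If $\alpha\in R_\tau$, then $s_\alpha$ fixes $\tau$, so $\alpha$ is a root of
$L$. If $\alpha$ is a root of $U$, then $H_\alpha\geq0$ on $\tau$ by the
maximality of $h$, so $\lambda(H_\alpha)>0$ for some vertex $\lambda$ of $\tau$.

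Let $K_\tau=\{l\in L:le=e\}$ be the reduced kernel of $L$ on $eV$. It is normal
in $L$, and it contains the root subgroup $U_\alpha$ exactly when
$\alpha\in R_\tau$. So $K_\tau^\circ$ is reductive with character lattice
$\Lambda_\tau$ and roots $R_\tau$. Its dimension is
$$d_\tau=\mathrm{rank}\,\Lambda_\tau+|R_\tau|.$$
The group $\pi_0(K_\tau)$ is central in $L/K_\tau^\circ$, so it equals
$\pi_0(K_\tau\cap T)$. Its order is $i_\tau$ if $p\nmid i_\tau$.

The morphism
$$\kappa:U^-\times L\times U\to O_\tau,\quad(u,l,u')\mapsto uleu'$$
is an orbit map for $U^-L\times U$. Its image is dense, hence open. If
$uleu'=e$, multiplying by $e$ gives $le=ue=eu'=e$. The stabilizer of $e$ in
$U^-$ is normalized by $T$, so it is generated by root subgroups. It is trivial,
because $U_{\pm\alpha}e=\{e\}$ forces $\alpha\in R_\tau$. The same holds for
$U$. Thus $\dim O_\tau=d-d_\tau$.

For $\tau=\emptyset$ we put $\gamma=0$ and $h=1$, so that $L=K_\emptyset=G$.

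\begin{lemma}\label{sep} Suppose $p\nmid i_\tau$, and
$X_{-\alpha}e_\lambda X_\alpha\neq0$ for every vertex $\lambda$ of $\tau$ and
every root $\alpha$ with $\lambda(H_\alpha)>0$. Then $O_\tau$ is separable. The
condition on $(\lambda,\alpha)$ holds if $p\nmid\lambda(H_\alpha)$.
\end{lemma}

\begin{proof} If $\alpha\notin R_\tau$, then $\lambda(H_\alpha)\neq0$ for some
vertex $\lambda$ of $\tau$. So $eX_\alpha\neq0$ or $X_\alpha e\neq0$, and
$\alpha$ is a weight of $T$ acting on $\g e+e\g$ by conjugation. The zero weight
space is $\mathfrak te$. Its dimension is that of the span of $\A\cap\tau$ in
$\Lambda\otimes k$, which equals $\dim\mathbb R\tau$ if and only if
$p\nmid i_\tau$. Hence $\dim(\g e+e\g)\geq d-d_\tau$.

For the last assertion, $\lambda+\alpha$ is not a weight, as $\lambda$ is a
vertex. So
$X_\alpha(X_{-\alpha}e_\lambda X_\alpha)X_{-\alpha}$ is a nonzero multiple of
$\lambda(H_\alpha)^2e_\lambda$.
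\end{proof}

We return to the situation of the Introduction. Consider
$$\iota':\Gm\times G\to\mathbb A^1\times\V,\quad(t,g)\mapsto(t,t\iota(g)).$$
Let $X'$ be the closure of its image, and let $X_0\subset\V$ be the fiber of
$X'$ over $t=0$. It is the cone over the part at infinity of the projective
closure of $\iota(G)$. For $p=0$ the next lemma is contained in \cite{Ka,FL}.

\begin{lemma}\label{cone} $X_0$ is the disjoint union of the $O_\tau$,
$\tau\in\Phi/W$.
\end{lemma}

\begin{proof} We have $e_\tau=\lim_{z\to0}z^h\gamma(z)^{-1}\in X_0$. Conversely,
a point of $X_0$ is the limit of $t(z)g(z)$ for some $g\in G(k((z)))$ and some
$t\in k[[z]]$ of finite order $a>0$. By the Cartan decomposition,
$g=g_1\delta(z)g_2$ with $g_i\in G(k[[z]])$ and $\delta$ a cocharacter. Then
$z^a\delta(z)$ has a limit. So $a+\delta\geq0$ on $\Delta_\infty$, and the limit
is $e_\tau$ for the face $\tau\in\Phi$ on which $a+\delta$ vanishes. As $O_\tau$
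is a cone, our point lies in $O_\tau$.

If $O_\sigma=O_\tau$, then $e_\sigma V$ is a $T$-fixed point in the $G$-orbit of
$e_\tau V$ in a Grassmannian. This orbit is a flag variety, whose fixed points
are permuted transitively by $W$. So $\sigma\in W\tau$.
\end{proof}

\subsection{}\label{Sigma}
Let
$$\Sigma=\{(A,x)\in\V\times X_0:\ \langle A,\g x+x\g\rangle=0\}.$$
Then $\Vd$ is the projection of $\Sigma-\Sigma_\emptyset$ to the base. It is
closed, since $\mathbb P(X_0)$ is proper. If all $O_\tau$ are separable, the
irreducible components of $\Sigma$ are the $\Sigma_\tau$ $(\tau\in\Phi/W)$. They
have dimension $m$ and are stable under scaling $A$ and $x$ separately. A general
linear form has no critical point on a smooth cone not containing $0$, because
the conormal bundle has dimension $m$ and its nonempty fibers over the space of
linear forms have positive dimension. So $\Vg\neq\emptyset$ in this case.

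Now fix $\tau\in\Phi$ with $O_\tau$ separable. Put $\V_\tau=(1-e)\V(1-e)$ and
$$M_\tau=\{(t,l)\in\Gm\times L:tle=e\},$$
with the reduced structure. Define $\iota_\tau:M_\tau\to\mathbb A^1\times\V_\tau$
by $\iota_\tau(t,l)=(t,tl-e)$.

\begin{lemma}\label{slice} There is an open neighborhood $S_0$ of $0$ in a linear
complement of $T_eO_\tau\oplus\V_\tau$ in $\V$ such that, for $S=e+S_0+\V_\tau$,
we have $\iota'^{-1}(\mathbb A^1\times S)=M_\tau$ as sets.
\end{lemma}

\begin{proof} We may assume $\tau\neq\emptyset$. Choose complements
$S_1,S_2,S_3$ of $\mathfrak le$, $\mathfrak u^-e$, $e\mathfrak u$ in $e\V e$,
$(1-e)\V e$, $e\V(1-e)$. By separability, $e$ is an isolated point of each of
$$Le\cap(e+S_1),\quad U^-e\cap(e+S_2),\quad eU\cap(e+S_3).$$
Shrink each $S_i$ to a neighborhood of $0$ so that $e$ is the only point, and so
that $e+S_1\subset\mathrm{GL}(eV)$. Let $S_0=S_1+S_2+S_3$.

Suppose $x=tg\in S$. By the Bruhat decomposition, $g\in U^-LwLU$ for some
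$w\in W$. Since $ege$ is invertible on $eV$, we have $w\tau=\tau$. So $g=ulu'$
with $(u,l,u')\in U^-\times L\times U$. Now $exe=tle$ lies in the cone $Le$, so
$tle=e$. Then $xe=ue$ and $ex=eu'$ are equal to $e$, so $u=u'=1$. The converse
inclusion is clear.
\end{proof}

If $k=\mathbb C$, let $E=\mathbb C$ and use the classical topology. If $p>0$,
let $E$ be a finite field of characteristic $\ell$ containing the $p$-th roots
of unity. Taking nearby cycles at $t=0$, define perverse sheaves on $\V$ and on
$\V_\tau$ by
$$\Psi=R\psi_t(R\iota'_*E[d]),\qquad\Psi_\tau=R\psi_t(R\iota_{\tau*}E[d_\tau]).$$
The sheaf $\Psi$ is $H$-equivariant and supported on $X_0$. For objects living
on the space of the variable $x$, such as $\Psi$, we regard $(A,x)$ as a covector
at $x$. Then $\Sigma_\tau$ is the closure of the conormal bundle of $O_\tau$.

\begin{corollary}\label{toslice} We have
$\Psi_e\cong(\Psi_\tau)_0[\dim O_\tau]$. The coefficient of $\Sigma_\tau$ in
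$\CC(\Psi)$ is the coefficient of $T_0^*\V_\tau$ in $\CC(\Psi_\tau)$.
\end{corollary}

\begin{proof} The action map $H\times S\to\V$ is smooth near $(1,e)$. By smooth
base change and Lemma \ref{slice}, the inverse image of $\Psi$ near this point is
$E_H\boxtimes\Psi_\tau[d-d_\tau]$, with $\Psi_\tau$ placed on $e+\V_\tau$. The
inverse image of $O_\tau$ there is $H\times\{e\}$. Characteristic cycles are
compatible with smooth inverse images and with closed immersions.
\end{proof}

\section{Calculation of Chern numbers}

\subsection{Regular compactifications}\label{regular}
Let $M$ be a connected reductive group of dimension $n>0$, with character lattice
$\Lambda_M$ and dominant chamber $\mathfrak C_M$. A smooth projective fan which
is Weyl invariant and refines the Weyl chambers defines a smooth projective
$(M\times M)$-equivariant compactification $Y$ of $M$, in any characteristic
\cite[6.2]{BK}. It is covered by translates of a chart which is the product of
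two opposite maximal unipotent subgroups and the toric variety of the
antidominant part of the fan.

We use the following consequences. The boundary has simple normal crossings, and
its strata are the orbits. Its components $D_v$ are indexed by the primitive
generators $v$ of the antidominant rays. Write $D_v^\circ$ for the open orbit in
$D_v$. The logarithmic tangent bundle $\mathcal T$ is generated by the vector
fields of $\mathfrak m\times\mathfrak m$. Put $c_i=c_i(\mathcal T)$. The
logarithmic cotangent bundle $\Omega_v$ of $D_v$ has Chern classes
$(-1)^ic_i|_{D_v}$. If the fan refines the normal fan of the weight polytope $Q$
of a representation $V'$, then $M\to\mathbb P(\mathrm{End}\,V')$ extends to $Y$,
and $\mathcal O(1)$ pulls back to
$$L_Q=\sum_vh_vD_v,\qquad h_v=-\min\nolimits_Qv.$$

Define $\theta$ for $M$ as $\theta_\emptyset$ was defined for $G$. Write
$\theta^2=\sum_i(-1)^iF_i$, with $F_i$ homogeneous of degree
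$n-\mathrm{rank}\,\Lambda_M-i$. Kiritchenko's theorem \cite[Theorem 1.2]{Ki}
states that
\begin{equation}\label{kir}
c_i\,L_Q^{n-i}=(n-i)!\int_{Q\cap\mathfrak C_M}F_i\,\dd\lambda .
\end{equation}
It is proved over $\mathbb C$. However, a maximal torus of $M\times M$ has
finitely many fixed points on $Y$, all in the closed orbits. These points, and
the weights at them of the tangent bundle, of $\mathcal T$ and of the
$\mathcal O(D_v)$, depend only on the root datum and the fan. By Bott's residue
formula \cite{EG}, (\ref{kir}) holds in every characteristic.

If $\nu$ is positive and homogeneous of degree one on a cone $C$ in
$\mathbb R^r$, and $F$ is homogeneous of degree $j$, polar coordinates give
\begin{equation}\label{polar}
\int_CFe^{-\nu}\,\dd\lambda=(r+j)!\int_{C\cap\{\nu<1\}}F\,\dd\lambda .
\end{equation}

\begin{lemma}\label{chern} ${}$
\begin{enumerate}[(i)]
\item If $Q$ contains $0$ and has nonempty interior, then
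$c_n(\mathcal T^\vee\otimes L_Q)>0$.
\item Suppose $v$ is not proportional to a coroot. Let $Q^v$ be the face of $Q$
on which $v$ is minimal, and normalize $\dd_v\lambda$ by the lattice
$\Lambda_M\cap v^\perp$. Then
$$D_v\,c_i\,L_Q^{n-1-i}=(n-1-i)!\int_{Q^v\cap\mathfrak C_M}F_i\,\dd_v\lambda .$$
\end{enumerate}
\end{lemma}

\begin{proof} (i) By (\ref{kir}) and (\ref{polar}), this number is
$\int_{\mathfrak C_M}\theta^2e^{-\nu}\dd\lambda$, where
$\nu(\lambda)=\inf\{c>0:\lambda\in cQ\}$.

(ii) The set $Q\cap\mathfrak C_M$ is cut out of $\mathfrak C_M$ by the
inequalities $w\geq-h_w$, where $w$ runs over the antidominant ray generators. By
homogeneity and continuity, (\ref{kir}) holds for all real $(h_w)$ in the open
cone of ample divisors. Differentiating in $h_v$ gives the assertion on this
cone. In general, replace $Q$ by $Q+\varepsilon Q'$ with $L_{Q'}$ ample, and let
$\varepsilon\to0$. The integral is continuous in $\varepsilon$, since
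$(Q+\varepsilon Q')^v=Q^v+\varepsilon Q'^v$ and no wall of $\mathfrak C_M$ is
parallel to $v^\perp$.
\end{proof}

\subsection{Compactification of the slice}\label{cpt}
Let $\tau\in\Phi$ with $p\nmid i_\tau$, and take $M=M_\tau^\circ$. Apply
\ref{levi} to $\Gm\times G$. We find that $M$ is reductive of dimension
$d_\tau+1$ with roots $R_\tau$, and that $\Lambda_M$ is the quotient of
$$\Gamma=(\mathbb Z\oplus\Lambda)/\mathbb Z(1\times(\A\cap\tau))$$
by its torsion. The character $t$ is the class $\omega$ of $(1,0)$. It is nonzero
in $\Lambda_M$, because $(h,-\gamma)$ is a cocharacter of $M$. Write
$\omega=b\omega_0$ with $\omega_0$ primitive and $b>0$. Since
$\Gamma/\mathbb Z(1,0)=\Lambda/\mathbb Z(\A\cap\tau)$, we have
\begin{equation}\label{index}
\Lambda_M/\mathbb Z\omega_0=\Lambda_\tau,\qquad
i_\tau=b\,|\Gamma_{\mathrm{tors}}|=b\,|\pi_0(M_\tau)|.
\end{equation}

The map $\iota_\tau$ is a representation of $M$ on $k\oplus(1-e)V$. Its set of
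weights $\mathcal B$ consists of $\omega$ and the classes of $(1,\mu)$ for
$\mu\in\A-\tau$. The cocharacter $(h,-\gamma)$ is positive on $\mathcal B$. Put
$$Q_0=\conv(\mathcal B\cup\{0\}),\quad Q_1=\conv(\mathcal B).$$
Choose $Y$ with fan refining the normal fans of both polytopes. We get morphisms
$$q_0:Y\to\mathbb P(k\oplus k\oplus\V_\tau),\qquad q_1:Y\to\mathbb P(k\oplus\V_\tau)$$
extending $[1:\iota_\tau]$ and $[\iota_\tau]$. Let $L_i=q_i^*\mathcal O(1)$. The
fiber of $q_0$ over the origin of $\mathbb A^1\times\V_\tau$ is a Cartier divisor
$Z$, and $L_1=L_0(-Z)$. Let $J$ be the set of antidominant ray generators $v$
with
$$\min\nolimits_{\mathcal B}v=0,\qquad a_v:=\langle\omega,v\rangle>0.$$
For $v\in J$ put
$$\epsilon_v=c_{d_\tau}(\Omega_v\otimes L_0)-c_{d_\tau}(\Omega_v\otimes L_1)
=\sum_i(-1)^iD_v\,c_i\,(L_0^{d_\tau-i}-L_1^{d_\tau-i}).$$

\begin{proposition}\label{count} If $d_\tau>0$, then
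$|\pi_0(M_\tau)|\sum_{v\in J}a_v\epsilon_v=r_\tau$. If $\epsilon_v\neq0$, then
$a_v$ divides $i_\sigma$ for some $\sigma\in\Phi$.
\end{proposition}

\begin{proof} An element $v\in J$ is a cocharacter $(a_v,-\delta)$ of
$\Gm\times T$. The affine function $a_v-\delta$ is nonnegative on
$\Delta_\infty$, and it vanishes on a face $\sigma\in\Phi$ strictly containing
$\tau$. Projection along $\omega$ identifies $v^\perp$ with
$\Lambda_{\tau,\mathbb R}$, and by (\ref{index}) we have
$\dd\lambda=(a_v/b)\,\dd_v\lambda$. The coroots of $M$ vanish on $\omega$. So
$v$ is not proportional to a coroot, and $\theta$, $\mathfrak C_M$ correspond to
$\theta_\tau$, $\mathfrak C_\tau$.

Put $P=\pi_\tau((\A\cap\sigma)-\tau)$. The faces $Q_0^v$ and $Q_1^v$ correspond
to $\conv(P\cup\{0\})$ and $\conv(P)$. The difference of these two sets is
$\{\nu_{\tau,\sigma}<1\}$. Lemma \ref{chern} (ii) and (\ref{polar}) give
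$$a_v\epsilon_v=b\int_{C_{\tau,\sigma}\cap\mathfrak C_\tau}
\theta_\tau^2\,e^{-\nu_{\tau,\sigma}}\,\dd\lambda .$$
This vanishes unless $\sigma$ is a facet. In that case $\delta$ is primitive and
maps $\mathbb Z(\A\cap\sigma)$ onto $a_v\mathbb Z$, so $a_v$ divides $i_\sigma$.

Conversely, a facet $\sigma\in\Phi$ containing $\tau$ is different from $\tau$,
as $d_\tau>0$. It defines a facet of $Q_0$, whose primitive inner normal $v$
generates a ray of the fan. If $v$ is antidominant, then $v\in J$. Otherwise
$Q_0^v$ contains no strictly dominant point, by the Weyl invariance of $Q_0$, and
$\sigma$ contributes zero to (\ref{rtau}). We conclude by (\ref{index}).
\end{proof}

\section{Hypergeometric $\mathcal D$-modules}

In this section $p=0$. All our data are defined over $\overline{\mathbb Q}$, so we
may assume $k=\mathbb C$. Let $s\in\mathbb C^*$ act on $\V\times\V$ by
$s\cdot(A,x)=(A,sx)$. For a monodromic module, the Fourier transform preserves
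the characteristic cycle \cite[7.25]{Br}. The next lemma is a substitute for
this fact.

\begin{lemma}\label{limit} Let $\mathcal N$ be a holonomic module over the Weyl
algebra $D$ of $\V$, supported on the closure of $\iota(G)$. Suppose the vector
fields of $\g\times\g$ act locally finitely on $\mathcal N$. Then
$\CC(\mathfrak F\mathcal N)$ is supported on $\Sigma$, and
$$\CC(\mathfrak F\mathcal N)=\lim_{s\to0}s\cdot\CC(\mathcal N).$$
\end{lemma}

\begin{proof} Choose a finite dimensional generating subspace
$P\subset\mathcal N$ stable under $\g\times\g$. Let $D_{ij}\subset D$ be spanned
by the monomials of degree $\leq i$ in $x$ and $\leq j$ in $\partial_x$. Put
$$\tilde D=\bigoplus_{i,j\geq0}D_{ij}s^iz^j,\qquad
\mathcal R=\bigoplus_{i,j\geq0}(D_{ij}P)s^iz^j.$$
The ring $\tilde D$ is generated by the central elements $s,z$ and the
coordinates of $\tilde x=sx$ and $\tilde A=z\partial_x$. It is a commutative
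polynomial ring modulo $s$, and also modulo $z$. The module $\mathcal R$ is
generated by $P$, and $s,z$ act injectively on it. So the Koszul complex of
$(s,z)$ on $\mathcal R$ is quasi-isomorphic to each of
$$\mathcal R/s\mathcal R\xrightarrow{z}\mathcal R/s\mathcal R,\qquad
\mathcal R/z\mathcal R\xrightarrow{s}\mathcal R/z\mathcal R .$$

Each polynomial vanishing on $\iota(G)$ has a power which kills $P$. Hence its
form of highest degree acts nilpotently on $\mathcal R/s\mathcal R$. If $\xi$ is
a vector field coming from $\g\times\g$, then $sz\xi$ maps $P$ into $szP$. Hence
the symbol of $\xi$ kills $\mathcal R/s\mathcal R$. Thus
$\mathcal R/s\mathcal R$ is supported on $\mathbb A^1_z\times\Sigma$, and its
$(m+1)$-dimensional cycle is $\mathbb A^1\times\Xi$ for a cycle $\Xi$ on
$\Sigma$. On this graded module $z-1$ is injective, and the cokernel is the
graded module of a good filtration of $\mathfrak F\mathcal N$. So
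$\Xi=\CC(\mathfrak F\mathcal N)$.

The $m$-dimensional cycle $[\mathrm{coker}]-[\ker]$ of the first complex is the
intersection of $\mathbb A^1\times\Xi$ with $z=0$, that is, $\Xi$. Over
$s\neq0$, the fibers of $\mathcal R/z\mathcal R$ have the cycles
$s\cdot\CC(\mathcal N)$. Its fiber over $s=0$ is supported on $\Sigma$, so it has
dimension $\leq m$. Therefore the cycle $[\mathrm{coker}]-[\ker]$ of the second
complex is $\lim_{s\to0}s\cdot\CC(\mathcal N)$.
\end{proof}

\begin{proposition}\label{morse} The coefficient of $T_0^*\V_\tau$ in
$\CC(\Psi_\tau)$ is $r_\tau$.
\end{proposition}

\begin{proof} If $d_\tau=0$, then $\Psi_\tau$ is supported at $0$ and has rank
$|K_\tau|=i_\tau$. Suppose $d_\tau>0$, and use the notation of \ref{cpt}. The
components of $M_\tau$ are translates of $M$. Translations act linearly on
$\mathbb A^1\times\V_\tau$ and rescale $t$. So all components contribute equally,
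and by Proposition \ref{count} it suffices to show that $M$ contributes
$\sum_{v\in J}a_v\epsilon_v$.

The function $t$ has order $\langle\omega,v\rangle$ along $D_v$. By proper base
change and A'Campo's formula \cite{AC}, the part of $\Psi_\tau$ coming from $M$
has stalkwise Euler characteristic $(-1)^{d_\tau}\Upsilon$, where
$$\Upsilon=\sum_{v\geq0\text{ on }\mathcal B}\langle\omega,v\rangle\,
q_{0*}1_{D_v^\circ}.$$
Let $\varphi$ be a general linear form on $\mathbb A^1\times\V_\tau$, let $B$ be
a small ball around $0$, and let $\delta\neq0$ be much smaller. Up to the sign
$(-1)^{d_\tau}$, the coefficient of the cotangent fiber at $0$ is
$$\Upsilon(0)-\int_{B\cap\{\varphi=\delta\}}\Upsilon\,\dd\chi
=\int_{\{\varphi=0\}}\Upsilon\,\dd\chi-\int_{\{\varphi=\delta\}}\Upsilon\,\dd\chi .$$
To see this equality, take a Whitney stratification of the projective space
adapted to $\Upsilon$. By Bertini's theorem the hyperplane $\varphi=0$ is
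transversal to all strata except $\{0\}$. So the two integrals on the right agree
outside $B$, by Thom's isotopy lemma. The integral over $B\cap\{\varphi=0\}$ is
$\Upsilon(0)$.

If $v>0$ on $\mathcal B$, then $q_0(D_v)=\{0\}$, and the term of $v$ is a
multiple of $\chi(D_v^\circ)$. This is zero: $M$ has rank at least two, so
$D_v^\circ$ is not a closed orbit and contains no torus fixed point. If $v\in J$,
the equations $\varphi=0$ and $\varphi=\delta$ define on $D_v^\circ$ general
members of base point free linear systems in $L_1$ and $L_0$ on $D_v$. These
meet the boundary transversally. By the logarithmic Gauss--Bonnet and adjunction
formulas, their Euler characteristics in $D_v^\circ$ are
$\int_{D_v}c(\mathcal T)L_i/(1+L_i)$ for $i=1$ and $i=0$. The difference is
$(-1)^{d_\tau}\epsilon_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
(i) Lemma \ref{limit} applies to the equivariant module
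$\mathcal N=\iota_+\mathcal O_G$. The cycle $s\cdot\CC(\mathcal N)$ is the
characteristic cycle of the restriction of $R\iota'_*\mathbb C[d]$ to the fiber
$t=s$. For a constructible complex, the limit of the characteristic cycles of the
fibers is the characteristic cycle of the nearby cycles
(\cite[Theorem 5.5]{Gi}, \cite{Sab}). So $\CC(\mathcal Hyp_+)=\CC(\Psi)$, and
this cycle is supported on $\Sigma$. Now apply Corollary \ref{toslice} and
Proposition \ref{morse}. The case of $\mathcal Hyp_!$ follows by duality.

(ii) All $r_\tau$ are positive, so the characteristic variety is $\Sigma$. It
reduces to the zero section exactly over $\Vg$.

(iii) Replacing $G$ by $\iota(G)$ does not change $\Sigma$, so we may assume that
$\iota$ is an immersion. Then $G$ is the open set $\det\neq0$ in its closure,
where $\det$ is the determinant on $V$. For general $\beta\in\mathbb C$, the
module $\mathcal N_\beta=\iota_+(\mathcal O_G\det^\beta)=\mathcal N\det^\beta$ is
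a minimal extension, hence simple. It satisfies the hypotheses of Lemma
\ref{limit}, since $\det$ is semi-invariant under $H$. Its de Rham complex has
stalkwise Euler characteristic $(-1)^d1_G$ for all $\beta$, so
$\CC(\mathcal N_\beta)=\CC(\mathcal N)$. Thus
$\mathcal M=\mathfrak F\mathcal N_\beta$ is simple and has the characteristic
cycle in (i). As $r_\emptyset>0$, it has no $\mathcal O$-torsion.

Let $\Omega$ be the complement of the divisorial components of $\Vd$, and let
$j:\Vg\to\Omega$ be the inclusion. Its complement has codimension $\geq2$, so
$j_*j^*\mathcal M$ is $\mathcal O$-coherent. So is its submodule
$\mathcal M|_\Omega$. Hence $\Sigma$ is the zero section over $\Omega$, and
$\Omega=\Vg$.
\end{proof}

\section{Hypergeometric sheaves and exponential sums}

In this section $p>0$ and $\Vg\neq\emptyset$. By Proposition \ref{exist} in the
Appendix, all $O_\tau$ are separable. We first work with the finite coefficient
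field $E$. We abbreviate ``universally locally acyclic'' to ULA. Because of wild
ramification, the limit formula for nearby cycles used in section 3 is not
available. We use instead a locally acyclic family and the action of $H$.

\begin{lemma}\label{family} There exist a smooth connected curve $C$, a function
$t$ on $C$ with a single zero $c_0$, and $\mathcal K\in D^b_c(C\times\V,E)$, ULA
over $C$, with the following properties. The fiber $\mathcal K_{c_0}$ is $\Psi$.
For $c\neq c_0$, the fiber $\mathcal K_c$ is the direct image of $R\iota_*E[d]$
by the homothety $t(c)$. The inverse images of $\mathcal K$ on
$H\times C\times\V$ by the action and by the projection are isomorphic.
\end{lemma}

\begin{proof} Let $\mathcal O$ be the absolute integral closure of the
henselization of $k[t]$ at $0$. Over such a valuation ring, the direct image of
any constructible complex on the generic fiber is constructible and ULA
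\cite[Theorem 4.1]{HS}. Apply this to the generic fiber of $R\iota'_*E[d]$ on
$\V_{\mathcal O}$. The special fiber of the result is $\Psi$ by definition, and
the last property follows from smooth base change. The ring $\mathcal O$ is a
filtered colimit of coordinate rings of smooth curves over $k$. ULA complexes and
isomorphisms between them descend to a finite stage \cite[\S3]{HS}. Finally,
shrink the curve around $c_0$.
\end{proof}

\begin{lemma}\label{acyclic} The Fourier transform $\mathcal H$ of $\mathcal K$
relative to $C$ is ULA over $C$. Let $\varphi$ be a function on an open set
$\Omega\subset\V$ such that $(A,\dd\varphi_A)\notin\Sigma$ for all $A\in\Omega$.
Then $\mathcal H$ is ULA for
$\mathrm{id}\times\varphi:C\times\Omega\to C\times\mathbb A^1$.
\end{lemma}

\begin{proof} Let $\overline\V=\mathbb P(k\oplus\V)$, with coordinates
$[x_0:x]$. Let $\mathcal G$ be the extension by zero of
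$\mathcal K\otimes\mathcal L_\psi(\langle A,x\rangle)$ to
$P=C\times\overline\V\times\V$. Up to shift, $\mathcal H$ is a proper direct
image of $\mathcal G$. So it suffices to prove both assertions for $\mathcal G$.

On a chart $\mathbb W=\{x_1\neq0\}$ of $\overline\V$, put $z=x_0/x_1$ and
$y=\langle A,x\rangle/x_1$. There $\mathcal G$ is the inverse image, by the
smooth map $(c,w,A)\mapsto(c,w,y)$, of
$$\mathcal G_0=\overline{\mathcal K}\otimes\overline{\mathcal L}_\psi(y/z)$$
on $C\times\mathbb W\times\mathbb A^1$, where bars denote extension by zero. The
second factor is ULA over $C\times\mathbb W$ \cite[1.3.1.2]{La}. So tensoring
with it commutes with vanishing cycles over $C$
\cite[Finitude, Appendice 2.10]{SGA}. It vanishes on $z=0$, while the vanishing
cycles of $\overline{\mathcal K}$ are supported on $z=0$. Hence $\mathcal G_0$ is
locally acyclic over $C$, and therefore ULA by Gabber's theorem \cite[6.6]{LZ}.
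So $\mathcal G$ is ULA over $C$.

For the second assertion we use the following remark. If $\mathcal F$ on $P_1$ is
ULA over $C$ and $(q,\varphi):P_2\to P_1\times\mathbb A^1$ is smooth, then
$q^*\mathcal F$ is ULA over $C\times\mathbb A^1$. Consider a point $(c,w,A)$ with
$A\in\Omega$ in the closure of the support of $\mathcal G$. We have
$\dd\varphi_A\neq0$, since $\Sigma$ contains the zero section. If $w\in\V$, the
remark applies to $\mathcal F=\mathcal K$, and the other factor of $\mathcal G$
is lisse.

Suppose $w=[0:x]$. On the closure of the support we have $(t(c)x_0,x)\in X'$, so
here $x\in X_0$. If $\dd\varphi_A\notin kx$, then $(c,w,y,\varphi)$ is smooth at
our point, and the remark applies to $\mathcal F=\mathcal G_0$. If
$\dd\varphi_A\in kx$, then $\dd\varphi_A\in X_0$. The hypothesis on $\varphi$ then
says that the function $\eta\mapsto\varphi(\eta A)$ on $H$ is smooth at $1$. Let
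$a:H\times P\to P$ be the action. Then $(\mathrm{pr}_P,\varphi\circ a)$ is smooth
at $(1,c,w,A)$, and $a^*\mathcal G\cong\mathrm{pr}_P^*\mathcal G$. By the remark,
$a^*\mathcal G$ is ULA for $(c,\varphi\circ a)$ near this point. Since $a$ is
smooth, the assertion for $\mathcal G$ follows.
\end{proof}

\begin{proposition}\label{constant} We have
$\CC(\mathfrak F_\psi(R\iota_*E[d]))=\CC(\Psi)$, and this cycle is supported on
$\Sigma$.
\end{proposition}

\begin{proof} The singular support can be tested by functions on open sets
\cite[1.5]{Be}. So Lemma \ref{acyclic} shows that $\CC(\mathcal H_c)=\sum
n_\tau(c)[\Sigma_\tau]$ for each $c$. Choose $(A,x)\in\Sigma_\tau$ on no other
component. Let $\varphi$ be a general polynomial of large degree with
$\dd\varphi_A=x$. Its differential at any other point can be prescribed freely,
and $\dim\Sigma=m$. So the graph of $\dd\varphi$ meets $\Sigma$ in a finite set.
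By the Milnor formula \cite[Theorem 5.9]{S1},
$$-\dim\mathrm{tot}\,R\phi_\varphi(\mathcal H_c)_A
=n_\tau(c)\,(\Sigma_\tau,\dd\varphi)_A ,$$
and the intersection number is positive. By Lemma \ref{acyclic}, the family
$\mathcal H$ is locally acyclic over $C$. Near $C\times\{A\}$, it is locally
acyclic for $\mathrm{id}\times\varphi$ outside $C\times\{A\}$. Under these two
conditions the left side is independent of $c$ \cite[Proposition 2.16]{S1}. So
$n_\tau(c)$ is constant. As homotheties preserve each $\Sigma_\tau$, we get
$\CC(\mathfrak F_\psi(R\iota_*E[d]))=\CC(\mathfrak F_\psi\Psi)$.

By equivariance under $\gamma$, the cohomology sheaves of $\Psi$ on the punctured
line through $e_\tau$ become constant under $z\mapsto z^h$. So they are tame
local systems on every punctured line through $0$, that is, $\Psi$ is monodromic.
For monodromic complexes, $\CC(\mathfrak F_\psi\Psi)=\CC(\Psi)$ by Zhou's theorem
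\cite[Theorem 1.2]{Zh}.
\end{proof}

Let $n_\tau$ be the coefficient of $\Sigma_\tau$ in $\CC(\Psi)$.

\begin{proposition}\label{positive} We have $n_\tau\geq1$ for all $\tau\in\Phi$.
\end{proposition}

\begin{proof} The tame nearby cycles form a direct summand of $\Psi_\tau$. We
compute their stalk at $0$. For $n$ prime to $p$, the base change $t=s^n$
replaces $M_\tau$ by $M^{(n)}=\{(s,l):s^nle=e\}$. The cocharacter
$(h,-n\gamma)$ acts on $M^{(n)}$, and compatibly on $\mathbb A^1_s\times\V_\tau$
with positive weights. For an equivariant complex, the stalk at $0$ is then the
global cohomology \cite{Sp}. So the stalk we want is
$\varinjlim_nR\Gamma(M^{(n)},E)[d_\tau]$.

Write $h=p^ah'$ with $p\nmid h'$. If $h'$ divides $n$, then
$$\Gm\times K_\tau\to M^{(n)},\quad(z,l)\mapsto(z^{p^a},\gamma(z)^{-n/h'}l)$$
is a bijective homomorphism. The transition maps are power maps on $\Gm$, so the
limit is $R\Gamma(K_\tau,E)[d_\tau]$. The fibration of $K_\tau^\circ$ over its
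flag variety shows that $H^{d_\tau}(K_\tau,E)\neq0$. By Corollary \ref{toslice}
and equivariance, $\mathcal H^{-\dim O_\tau}(\Psi)$ is nonzero at every point of
$O_\tau$.

Hence some simple constituent of $\Psi$ has nonzero cohomology in degree
$-\dim O_\tau$ at the generic point of $O_\tau$. Its support must be
$\overline{O}_\tau$, so $\Sigma_\tau$ occurs in its characteristic cycle. The
characteristic cycles of all constituents are effective
\cite[Proposition 5.14]{S1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL} (ii)]
The reduction modulo $\ell$ of $\Hyp_*$ is $\mathfrak F_\psi(R\iota_*E[d])$. So
the formula follows from Propositions \ref{constant} and \ref{positive} and
duality. The reduction is perverse with singular support $\Sigma$. Hence it is
lisse on $\Vg$, and so are $\Hyp_*$ and $\Hyp_!$. Conversely, over an open set on
which one of them is lisse, the characteristic cycle is a multiple of the zero
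section. Such an open set lies in $\Vg$.

For the last assertion we may replace $G$ by $\iota(G)$, since the orbits remain
separable and $\Sigma$ is unchanged. Let $\mathcal L_\chi$ be a Kummer sheaf of
large $\ell$-power order. Then $\chi^{-1}$ does not occur in the monodromy of the
nearby cycles of $\det$ on the closure of $G$. So the $!$- and $*$-extensions of
$\det^*\mathcal L_\chi[d]$ from $G$ coincide, and they are simple. The Fourier
transform $\mathcal P$ of this extension is simple and has the same reduction
modulo $\ell$ as $\Hyp_!$. Therefore $\mathcal P$ is lisse exactly on $\Vg$, where
its rank is $n_\emptyset>0$. It is the intermediate extension from $\Vg$. By
Zariski--Nagata purity, it is lisse outside the divisorial components of $\Vd$.
So $\Vd$ has no other component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL} (iii)]
By Lemma \ref{sep} and \ref{Sigma}, the hypothesis implies $\Vg\neq\emptyset$. As
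in Proposition \ref{morse}, we may assume $d_\tau>0$, and we must show that $M$
contributes $\sum_{v\in J}a_v\epsilon_v$ to the coefficient of the cotangent
fiber at $0$.

Let $v\in J$, with face $\sigma$ as in Proposition \ref{count}. For
$\A\cap\tau\subset S\subset\A\cap\sigma$, the torsion of
$(\mathbb Z\oplus\Lambda)/\mathbb Z(1\times S)$ embeds in $\Lambda/\mathbb ZS$,
because $(1,0)$ has infinite order. So Lemma \ref{sep} applies to $M$ and every
face of $Q_1^v$. That is, $Me'M$ is separable for the projector $e'$ of such a
face. The orbits in $q_0(D_v)$ are $\{0\}$, orbits $Me'M$, and projectivizations
of conic orbits $Me'M$. All of them are therefore separable.

In the charts of $Y$, the function $t$ is the monomial $\omega$, and
$\omega\notin p\Lambda_M$ by (\ref{index}). So $t$ is log smooth on
$q_0^{-1}(\mathbb A^1\times\V_\tau)$. Let $\mathcal F$ be the nearby cycles on
this open set of the direct image of $E_M$, extended by zero to $Y$. By
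Nakayama's computation \cite[\S3]{Na}, its cohomology sheaves are tame local
systems on the boundary orbits. Its stalkwise Euler characteristic is the
prime-to-$p$ part $a'_v$ of $\langle\omega,v\rangle$ on each divisorial orbit
$D_v^\circ$ of the fiber $t=0$, and zero elsewhere. By the formula for tame
sheaves \cite[Theorem 7.14]{S1},
$$\CC(\mathcal F[d_\tau])=\sum_v a_v'\,\CC(E_{D_v^\circ}[d_\tau]),$$
and on $D_v$ the cycle $\CC(E_{D_v^\circ}[d_\tau])$ is the inverse image of the
zero section of $\Omega_v$.

The characteristic cycle commutes with a direct image between smooth projective
varieties if the image of the singular support has dimension at most that of the
target \cite{S2}. This holds for $q_0$ and $\mathcal F$: by separability, the
image lies in finitely many conormal bundles. Intersect with the graph of
$\dd\varphi$, for a general linear form $\varphi$. By the projection formula, $v$
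contributes $a'_v$ times the degree of the top Chern class of $\Omega_v$,
localized along $Z\cap D_v$ by the section $\dd(\varphi\circ q_0)$.

If $D_v\subset Z$, this degree is $\pm\chi(D_v^\circ)=0$. Let $v\in J$. Near $Z$,
the form $\dd(\varphi\circ q_0)$ is a section of $\Omega_v(-Z)$. Consider a point
of $Z\cap D_v$ with image $[x]$ under $q_1$. There the contractions of this
section with $\xi\in\mathfrak m\times\mathfrak m$ are $\varphi(\xi x)$, up to a
unit. The point $x$ lies in one of finitely many separable conic orbits $Me'M$.
So these contractions do not all vanish, by \ref{Sigma}. Thus near $Z$ the zero
scheme is the Cartier divisor $Z\cap D_v$, and the localized class has degree
$c_{d_\tau}(\Omega_v)-c_{d_\tau}(\Omega_v(-Z))$. This equals $\epsilon_v$,
because $L_0$ is trivial on $Z$. Finally, $a'_v=a_v$ whenever $\epsilon_v\neq0$,
by Proposition \ref{count}.
\end{proof}

\begin{remark}\label{wild} Let $p=2$, $G=\Gm^2$ and
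$\A=\{(1,0),(1,2),(1,3)\}$. All $i_\tau$ are $1$, so $\Vg\neq\emptyset$. For
$\tau=\{(1,0)\}$ we have $r_\tau=\int_0^\infty e^{-\lambda/2}\dd\lambda=2$. The
sheaf $\Psi_\tau$ is the direct image of $E_{\Gm}[1]$ by $z\mapsto(z^2,z^3)$. A
general linear form pulls back to $az^2+bz^3$, which has local degree $2$ and
Swan conductor $1$ at $0$. The Milnor formula gives $n_\tau=3$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corL}]
No nonzero cocharacter is nonnegative on $\A$. So $\iota(G)$ is closed, by the
argument of Lemma \ref{cone}, and $\iota$ is finite. Hence $\Hyp_!$ has the simple
direct summand $\mathcal P=\mathfrak F_\psi((\Ql)_{\iota(G)}[d])$. By Theorem
\ref{thmL} (ii) for the group $\iota(G)$, the sheaf $\mathcal P$ has full support
and is lisse exactly on $\Vg$.

The group $H_c^d(G,f_A^*\mathcal L_\psi)$ is the stalk of
$\mathcal H^{-m}(\Hyp_!)$ at $A$. Let $j:\Vg\to\V$ be the inclusion. For each
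direct summand $\mathcal Q$ of $\Hyp_!$, perversity implies that
$\mathcal H^{-m}(\mathcal Q)$ embeds in $j_*j^*\mathcal H^{-m}(\mathcal Q)$. So
its stalks have dimension at most its generic rank. This proves the inequality,
and equality holds on $\Vg$. If equality holds at $A$, then it holds for
$\mathcal P$. Then the local system $j^*\mathcal H^{-m}(\mathcal P)$ has trivial
local monodromy at $A$ and extends across $A$. Its intermediate extension
$\mathcal P$ is lisse near $A$, so $A\in\Vg$.
\end{proof}

\section{Appendix}

The following proposition contains Theorem \ref{thmL} (i). It is the only place
where the irreducibility of the $\rho_j$ is used.

\begin{proposition}\label{exist} Suppose $p>0$. The following are equivalent.
\begin{enumerate}[(1)]
\item Conditions (a) and (b) of Theorem \ref{thmL} hold.
\item All $O_\tau$ $(\tau\in\Phi)$ are separable.
\item $\Vg\neq\emptyset$.
\end{enumerate}
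\end{proposition}

\begin{proof} Removing repetitions, we may assume that the $\rho_j$ are pairwise
nonisomorphic. A nonzero vertex $\lambda$ of $\Delta_\infty$ is then a weight of
exactly one $V_j$, and it is an extreme weight. So $e_\lambda=v\otimes v^*$ has
rank one. An irreducible representation is self-dual for the anti-involution of
$G$ which fixes $T$ and exchanges opposite root subgroups \cite[II.2.12]{Ja}.
Hence $X_{-\alpha}v\neq0$ if and only if $v^*X_\alpha\neq0$, if and only if
$X_{-\alpha}e_\lambda X_\alpha\neq0$. So (1) implies (2) by Lemma \ref{sep}, and
(2) implies (3) by \ref{Sigma}.

Assume that (1) fails. For a nonempty $\tau\in\Phi$, put $s=\dim(\g e+e\g)$. The
part of $\Sigma$ with $x\in O_\tau$ is a vector bundle of rank $m-s$ over
$O_\tau$. It dominates the space of all $A$ if and only if some fiber has
codimension exactly $s$ in $O_\tau$ at some point. Since $\Vd$ is closed, to
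disprove (3) it suffices to find $\tau$ and $A$ such that the critical locus of
$f=\langle A,\kappa\rangle$ on $U^-\times L\times U$ has codimension $s$ at one
of its points.

\medskip
\noindent\emph{Case 1: (b) fails at a vertex $\lambda$.} Take
$\tau=\{\lambda\}$. If $\lambda\in p\Lambda$, the corresponding $V_j$ is a
Frobenius twist, so $s=0$ and every $A$ is degenerate. Otherwise $s=2a+1$, where
$$a=\dim\mathfrak u^-v=\dim v^*\mathfrak u<\dim U.$$
Let $\mathcal W$ be the space of linear functions of $uv$ on $U^-$, and
$\mathcal W'$ that of linear functions of $v^*u'$ on $U$. Then
$f=\lambda(l)F(u,u')$, where $F$ can be any element of
$\mathcal W\otimes\mathcal W'$. The critical locus is given by $F=0$, $\dd F=0$.

The space $\mathcal W$ contains the constants and separates points, and its
differentials span a subbundle of rank $a$. Choose
$x_1,\ldots,x_a\in\mathcal W$ vanishing at $1$ with independent differentials
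there. The germ $\{x=0\}$ is smooth of positive dimension. Choose
$w\in\mathcal W$ not identically zero on it, with $w(1)=0$ and $\dd w(1)=0$. Near
$1$ we have $\dd w=\sum w_i\,\dd x_i$ with $w_i(1)=0$. Choose $y_i,w',w_i'$ on $U$
in the same way, and take $F=\sum x_iy_i+ww'$. The equation $\dd F=0$ reads
$$y_i+w'w_i=0,\quad x_i+ww'_i=0\qquad(i=1,\ldots,a).$$
It implies $F=ww'(1+\sum w_iw_i')$. So near the identity, the critical locus is
the union of $\{x_i=0,\ w=0,\ y_i+w'w_i=0\}$ and the symmetric set. Both have
codimension $2a+1=s$.

\medskip
\noindent\emph{Case 2: (b) holds and (a) fails.} Choose $\tau\in\Phi$ minimal
with $p\mid i_\tau$. Let $M=Le\subset\mathrm{GL}(eV)$, a reductive group
containing the scalars. By the proof of Lemma \ref{sep}, we have
$s=2\dim U+\dim\mathfrak le$, and $\mathfrak m/\mathfrak le$ is nonzero with
trivial action of $T$. So $L$ acts trivially on this quotient. A nonzero linear
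form $\eta$ on it defines a bi-invariant $1$-form on $M$.

Let $A_0\in e\V e$. Let $Q$ be the weight polytope of the representation
$k\oplus eV$ of $M$, and choose $Y\to\mathbb P(k\oplus e\V e)$ as in
\ref{regular}. The contraction of $\dd\langle A_0,x\rangle-\eta$ with
$(\xi_1,\xi_2)\in\mathfrak m\times\mathfrak m$ is the section
$$\langle A_0,\xi_1x-x\xi_2\rangle-x_0\,\eta(\xi_1-\xi_2)$$
of $L_Q$. So this $1$-form is a section of $\mathcal T^\vee\otimes L_Q$. By Lemma
\ref{chern} (i) it vanishes at some point, with image $[x_0:x]$. As $\eta\neq0$,
we have $x\neq0$. As $\eta(\mathfrak le)=0$, we have
$\langle A_0,\mathfrak lx+x\mathfrak l\rangle=0$.

The point $x$ lies in the closure of the cone $Le$. By the Cartan decomposition,
$x\in Le_\sigma L$ for a nonempty face $\sigma$ of $\tau$. For $\sigma\neq\tau$,
this orbit is a separable cone, by the minimality of $\tau$ and Lemma \ref{sep}
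applied to $L$. So for general $A_0$ we must have $x\in Le$. Consequently, for
general $A_0$, the critical locus $Z_0$ of $\langle A_0,le\rangle$ on $L$ is
nonempty, and therefore of pure codimension $\dim\mathfrak le$. Translating
$A_0$, we may assume $1\in Z_0$.

For each root $\alpha$ of $U$, the element $X_{-\alpha}eX_\alpha\in\V_\tau$
commutes with $T$, and it is nonzero by (b). Choose $A_1\in\V_\tau$ which commutes
with $T$ and pairs nontrivially with all these elements. For $A=A_0+A_1$ we have
$$f=\langle A_0,le\rangle+\langle A_1,(u-1)le(u'-1)\rangle .$$
The second term vanishes to order two along $L=\{u=u'=1\}$. At $l=1$ its
quadratic part is a perfect pairing between $\mathfrak u^-$ and $\mathfrak u$. So
near the identity, the derivatives of $f$ in $u$ and $u'$ vanish exactly on $L$.
The critical locus of $f$ is thus $Z_0$ there. It has codimension
$2\dim U+\dim\mathfrak le=s$.
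\end{proof}

\end{document}
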